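\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tdeg}{Tdeg}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\k}{\Bbbk}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\vi}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Transcendence degree in finite extensions]{Gelfand-Kirillov transcendence degree in finite extensions of division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Gelfand-Kirillov transcendence degree of division algebras is not invariant under finite extensions. Over every field, and for every nontrivial finite group $F$, we construct finitely generated division algebras $D\subset Q\subset D'$ such that $D$ is the ring of $F$-invariants in $Q$, $D'$ is a crossed product of $Q$ with $F$, and the degrees of $D$ and $D'$ are finite and exceed that of $Q$ by as much as we please. The examples come from skew group rings over the function field of a power of an elliptic curve. If the base field is not algebraic over a finite field, we compute the degrees exactly. We also show that the degree can drop under a quadratic extension of the base field.
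\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The transcendence degree of a field does not change in a finite extension. Thus a variety, its finite covers and its quotients by finite groups all have the same dimension. For a division algebra $D$ over a field $\k$, Gelfand and Kirillov \cite{GK} defined
\[
\Tdeg D=\Tdeg_\k D=\sup_V\ \inf_{b}\ \GKdim \k[bV],
\]
where $V$ runs over the finite dimensional subspaces of $D$ and $b$ over the nonzero elements of $D$. This is the usual transcendence degree when $D$ is commutative, and it distinguishes the Weyl skew fields. It was studied further in \cite{BK,Lo,Z1}.

The goal of this paper is to decide whether $\Tdeg D_1=\Tdeg D_2$ whenever $D_2$ is finite dimensional over a division subalgebra $D_1$. This is one of the basic properties asked of any noncommutative transcendence degree; it is (TD3) in the list of \cite[Section 1]{YZ}. It is known for several later invariants: the stratiform length of Schofield \cite{Sc}, the lower transcendence degree of Zhang \cite{Z2}, and the homological transcendence degree of Yekutieli and Zhang \cite[Proposition 0.4]{YZ}. See also \cite{Be} for a two-sided version of Zhang's invariant. The good behaviour of the lower transcendence degree has been used to treat many rings of invariants \cite{Z2,FSS}. For $\Tdeg$ itself, to our knowledge, neither of the two inequalities had been proved or disproved for finite extensions. We show that both fail.

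\medskip
\noindent{\bf Theorem A.} \emph{Let $\k$ be any field, $F$ a nontrivial finite group and $m$ a positive integer. There exist a finitely generated division $\k$-algebra $Q$, an action of $F$ on $Q$, and a crossed product $Q*F$ with the following properties.
\begin{enumerate}
\item $Q^F\subset Q\subset Q*F$ are finitely generated division algebras, and each of the two extensions has left and right dimension $|F|$.
\item All three algebras have finite $\Tdeg$, and
\[
\Tdeg Q^F\ge \Tdeg Q+m,\qquad \Tdeg (Q*F)\ge \Tdeg Q+m .
\]
\end{enumerate}}
\medskip

So $\Tdeg$ can decrease, and can increase, in an extension of any given degree greater than one. Theorem A is deduced from an exact formula. For a subgroup $H\subset F$ we write $Q*H$ for the corresponding subalgebra of $Q*F$.

\medskip
\noindent{\bf Theorem B.} \emph{Suppose that $\k$ is not algebraic over a finite field. Let $F$ be a nontrivial finite group and $L$ a faithful $\bZ F$-lattice of rank $r$. There exist division algebras $Q^F\subset Q\subset Q*F$ as in Theorem A(1) and an integer $d$ such that, for every subgroup $H\subset F$,
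\[
\Tdeg Q^H=\Tdeg (Q*H)=
\begin{cases}
d+r&\text{if } L^H\ne0,\\
d+2r&\text{if } L^H=0.
\end{cases}
\]
In particular $\Tdeg Q=d+r$.}
\medskip

The same algebras show that $\Tdeg$ is sensitive to finite Galois extensions of the base field.

\medskip
\noindent{\bf Theorem C.} \emph{In Theorem B assume that $L^F=0$. Then $Q$ has a central subfield $Z$ on which $F$ acts faithfully, $Q\simeq Q^F\otimes_{Z^F}Z$, and
\[
\Tdeg_{Z^F}Q^F=|F|+3r,\qquad \Tdeg_Z Q=|F|+2r .
\]}

The mechanism is as follows. The lattice $L$ acts by translations on a power of an elliptic curve, and every nonconstant function on this variety has poles. In a product of elements of $bV$ these poles are moved along an orbit of $L$. If $b$ is a large translation, the product drifts along the orbit and the poles do not pile up. This accounts for the small growth of twisted homogeneous coordinate rings \cite{AV,AS}. Without a drift the poles do pile up and the growth is larger; for this phenomenon see \cite{BK,BR}. If $L^F=0$, no drift is compatible with $F$.

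The difficulty is that $b$ is an arbitrary fraction. The standard method, going back to \cite{GK,Lo,Z1}, is to replace $b$ by its leading term. This alone loses the symmetry, because an invariant element such as $a+a^{-1}$ has a leading term with nonzero drift. We therefore adjoin variables whose conjugation action changes the ordering used to define leading terms. A single product can then pass through all the conjugates of the leading term, and their drifts cancel.

Section~\ref{sec-prel} contains the construction and reduces the lower bounds to a question about certain subalgebras of $Q$. In Section~\ref{sec-poles} we estimate spaces of functions with poles along an orbit. The main lower bound is proved in Section~\ref{sec-growth}, and the three theorems in Section~\ref{sec-proofs}. Section~\ref{sec-example} describes the smallest example.

\section{Preliminaries}\label{sec-prel}

\subsection{Notations}
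If a group $G$ acts on a ring $R$, then $R*G$ is the skew group ring, with $g\vi=g(\vi)g$. A \emph{monomial} is an element $\vi g$ with $\vi\ne0$. Its \emph{coefficient} is $\vi$ and its \emph{degree} is $g$. For subspaces $U,V$ of an algebra, $UV$ is the span of all products. We put $L^*=\Hom(L,\bZ)$. Constants implied by $O(\cdot)$, and positive constants denoted by $\varepsilon$, do not depend on $n$.

We use the following known results.
\begin{itemize}
\item A domain of finite Gelfand-Kirillov dimension is a left and right Ore domain \cite[Chapter 4]{KL}.
\item A skew group ring of a torsion-free polycyclic-by-finite group over a field is a noetherian domain (\cite{KLM}, see also \cite[Section 37]{Pa}).
\item Every finite group is a quotient $B/C$, where $B$ is torsion-free and $C$ is free abelian of finite rank \cite{AK}.
\item An ample divisor $\Theta$ on an abelian variety of dimension $e$ satisfies $h^0(\Theta)=(\Theta^e)/e!$ \cite[Section 16]{Mu}.
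\end{itemize}

\subsection{Leading terms}\label{sub-lt}
Let a finitely generated totally ordered abelian group $I$ act on a division $\k$-algebra $\Delta$. The \emph{leading term} of a nonzero element of $\Delta*I$ is its monomial of largest degree. The quotient ring of $\Delta*I$ embeds in the ring of Malcev-Neumann series. Hence the leading term extends to a homomorphism from the multiplicative group of the quotient ring to the group of monomials. Elements whose leading terms are linearly independent over $\k$ are linearly independent over $\k$.

\subsection{The construction}\label{sub-constr}
\emph{Until Subsection~\ref{sub-A} we assume that $\k$ is not algebraic over a finite field. We fix a nontrivial finite group $F$ of order $\ell$, a faithful $\bZ F$-lattice $L$ of rank $r$, and an elliptic curve $E$ over $\k$ with a point $P\in E(\k)$ of infinite order.}

Such a pair $(E,P)$ exists. Over $\bQ$ take $y^2+y=x^3-x$ and $P=(0,0)$. Over $\mathbb F_p(x)$ take an elliptic curve $E_0/\mathbb F_p$ and twist it by the quadratic extension $\mathbb F_p(E_0)/\mathbb F_p(x)$; the generic point of $E_0$ gives $P$.

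Write $F=B/C$ as above and let $c$ be the rank of $C$. Let $T$ be a free abelian group of rank $\ell$, with trivial action of $F$. Put
\[
\La=(L\otimes T)\oplus C,\qquad M=L\oplus\La,\qquad N=M\rtimes T,
\]
where $t\in T$ acts on $M$ by
\[
t(a+\lambda)=a+\lambda+a\otimes t\qquad(a\in L,\ \lambda\in\La).
\]
The group $N$ is torsion-free nilpotent, $\La$ is central in $N$, and $[N,N]=L\otimes T$. We have $N=N'\times C$ with $N'=(L\oplus(L\otimes T))\rtimes T$. The group $B$ acts on $N'$ through $F$, and we put $G=N'\rtimes B$. Then $G$ is torsion-free and polycyclic-by-finite, and $G/N=F$. We write $N$ and $G$ multiplicatively, except when we compute inside $M$. Put
\[
d=(r+c+\ell)+2r\ell,\qquad d_0=r+\ell .
\]

There is a natural homomorphism $G\to L\rtimes F$, which we denote by $g\mapsto(\pi(g),f_g)$. The restriction of $\pi$ to $N$ is a homomorphism $N\to L$. Let $X=E\otimes_\bZ L\simeq E^r$ and $K=\k(X)$. The group $G$ acts on $X$ by
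\[
g(x)=f_g(x)+P\otimes\pi(g),
\]
and on $K$ by $g(\vi)=\vi\circ g^{-1}$. The ring $K*G$ is a noetherian domain. Inside its quotient ring, let $Q$ be the quotient ring of $K*N$.

Choose representatives $u_f\in B$ of the elements $f\in F$. Since $C$ is central in $K*N$, conjugation by the $u_f$ defines an action of $F$ on $Q$. For a subgroup $H\subset F$ let $G_H$ be its preimage in $G$, and put
\[
Q*H=\bigoplus_{f\in H}Qu_f .
\]
This is a domain of dimension $|H|$ over $Q$ on either side. Hence it is a division algebra, namely the quotient ring of $K*G_H$. Finally, $Z=\k(\La)$ is a central subfield of $Q$, and $F$ acts faithfully on $Z$.

\begin{lemma}\label{lem-group}
A ball of radius $n$ in $G$ has $O(n^d)$ elements, and $O(n^{d_0})$ elements modulo $\La$. If a finite set $A$ generates $N$ as a group, then the products of at most $n$ elements of $A$, without inverses, take at least $\varepsilon n^d$ values, and at least $\varepsilon n^{d_0}$ values modulo $\La$.
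\end{lemma}

\begin{proof}
The groups $N/[N,N]$, $[N,N]$ and $N/\La$ are free abelian of ranks $r+c+\ell$, $r\ell$ and $d_0$. This gives the statements modulo $\La$. The bound $O(n^d)$ follows by collecting commutators in $N$, which has finite index in $G$.

Choose $r\ell$ pairs $g,g'\in A$ whose commutators are independent. For each pair, the rearrangements of the word $g^mg'^m$ take $m^2+1$ values, which differ by powers of the commutator. Choose also $r+c+\ell$ elements of $A$ that are independent modulo $[N,N]$. Multiply one rearrangement for each pair by powers of the latter elements, with exponents from $0$ to $m$. We get at least $m^d$ distinct values of words of length $O(m)$.
\end{proof}

\subsection{Passing between $Q^H$, $Q$ and $Q*H$}
Fix $H\subset F$. The ring $Z^H[\La]$ is a finite dimensional domain over $Z^H$, so it equals $Z$. Choose $\lambda_1,\dots,\lambda_{|H|}\in\La$ forming a basis of $Z$ over $Z^H$, and let $U$ be their $\k$-span. By Galois theory,
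\begin{equation}\label{eq-matrix}
\text{the matrix }\big(f(\lambda_i)\big)_{f\in H,\ 1\le i\le|H|}\text{ is invertible over }Z .
\end{equation}
Choose a finite dimensional subspace $U_0\subset Z^H$ with $1\in U_0$ and $U^2\subset U_0U$.

\begin{lemma}\label{lem-descent}
\begin{enumerate}
\item $Q=\bigoplus_i Q^H\lambda_i\simeq Q^H\otimes_{Z^H}Z$. The division algebras $Q^H$ and $Q*H$ are finitely generated.
\item Let $\Ga\subset K$ be a $G_H$-stable subring with field of fractions $K$, such that $\Ga*G_H$ and $\Ga*N$ are Ore domains. Let $D$ be $Q^H$ or $Q*H$. For every finite subset $V\subset D$ there is a nonzero $b\in D$ with $bV\subset\Ga*G_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in Q$ the elements $x_i=\sum_{f\in H}f(\lambda_i)f(x)$ lie in $Q^H$. By \eqref{eq-matrix}, $x\in\sum_iZx_i$. Hence $Q=\sum_iQ^H\lambda_i$, and the sum is direct by \eqref{eq-matrix} again.

Clearly $Q$ and $Q*H$ are finitely generated. Choose a finite dimensional $V_0\subset Q^H$ such that $V_0U$ contains $1$ and generators of $Q$. Let $D_0$ be the division algebra generated by $V_0$ and $U_0$. Then $D_0U$ is a subring of finite dimension over $D_0$, hence a division algebra. So $D_0U=Q$ and $D_0=Q^H$.

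Statement (2) is clear for $Q*H$. If $V\subset Q^H$, choose a nonzero $x\in Q$ with $xV\subset\Ga*N$. One of the elements $x_i$ is nonzero, and $x_iV\subset\Ga*N$.
\end{proof}

For a finite set $S\subset Q$ and a nonzero $\beta\in Q$ put
\[
A_H(\beta,S)=\k\big[\,f(\beta)s\ :\ f\in H,\ s\in S\,\big].
\]
In the next proof we separate the homogeneous components of an element by multiplying it on both sides by elements of a commutative subfield. This device is used systematically for skew group rings by Futorny and Ovsienko \cite[Section 2]{FO}.

\begin{lemma}\label{lem-transfer}
Suppose that $\GKdim A_H(\beta,S)\ge\delta$ for all nonzero $\beta\in Q$. Then $\Tdeg Q^H\ge\delta$ and $\Tdeg(Q*H)\ge\delta$.
\end{lemma}

\begin{proof}
Choose a finite dimensional $V_0\subset Q^H$ with $S\subset V_0U$, and put $V=V_0U_0$. Let $0\ne b\in Q^H$. Then $A_H(b,S)=\k[bS]$. Since $U$ and $U_0$ are central,
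\[
(bS)^n\subset(bV_0)^nU^n\subset(bV)^nU .
\]
Hence $\GKdim\k[bV]\ge\delta$.

Now let $0\ne b=\sum_fb_fu_f\in Q*H$, and pick $h\in H$ with $\beta=b_h\ne0$. We have $b\lambda_i=\sum_ff(\lambda_i)b_fu_f$. By \eqref{eq-matrix} there are $\mu_{h,i}\in Z$, independent of $b$, such that $\beta u_h=\sum_i\mu_{h,i}b\lambda_i$. Therefore
\[
f(\beta)s=\sum_i(u_f\mu_{h,i})\,b\,(\lambda_iu_h^{-1}u_f^{-1}s).
\]
So there are finite dimensional spaces $V_1,V_2\subset Q*H$, independent of $b$, such that $V_1bV_2$ contains the generators of $A_H(\beta,S)$. Put $V=V_2V_1$. Then $(V_1bV_2)^n\subset V_1(bV)^{n-1}bV_2$, and so $\GKdim\k[bV]\ge\delta$.
\end{proof}

\section{Poles along an orbit}\label{sec-poles}

\subsection{Upper bounds}\label{sub-upper}
Fix $H\subset F$. Let $\Phi\subset L^*\setminus\{0\}$ be a finite $H$-stable set spanning $L^*\otimes\bQ$. If $L^H\ne0$, we fix a nonzero $a_H\in L^H$ and require $\chi(a_H)>0$ for all $\chi\in\Phi$. This can be arranged by taking the $H$-orbit of a basis that lies in this half-space.

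Each $\chi\in\Phi$ gives a surjection $X\to E$. Let $\Theta_{\chi,j}$ be the pull-back of the point $jP$. The group $G_H$ acts on the set of labels $\Phi\times\bZ$ by
\begin{equation}\label{eq-labels}
g(\chi,j)=\big(\chi f_g^{-1},\ j+\chi f_g^{-1}(\pi(g))\big),
\end{equation}
and $g(\Theta_{\chi,j})=\Theta_{g(\chi,j)}$. Put
\[
\Theta[m]=\sum_{\chi\in\Phi}\ \sum_{|j|\le m}\Theta_{\chi,j},\qquad
\Ga=\bigcup_{m\ge1}H^0(X,m\Theta[m])\subset K .
\]
The divisor $\Theta[0]$ is ample, because $X\to E^\Phi$ is finite. So $\Ga$ is a $G_H$-stable subalgebra with field of fractions $K$. Also $\Theta[m]$ is numerically equivalent to $(2m+1)\Theta[0]$.

\begin{proposition}\label{prop-upper}
Let $W\subset\Ga*G_H$ be a finite dimensional subspace.
\begin{enumerate}
\item $\GKdim\k[W]\le d+2r$.
\item If $L^H\ne0$, then $\GKdim\k[a_H^{\,i}W]\le d+r$ for all large $i$.
\end{enumerate}
If $W\subset\Ga*N$, the same bounds hold for the algebras generated over $Z$, with dimensions taken over $Z$ and with $d_0$ in place of $d$.
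\end{proposition}

\begin{proof}
We may assume that $W$ is spanned by monomials $\vi g$, where $\vi\in H^0(X,m\Theta[m])$ and $g$ lies in a finite set $A$. A product $\vi_1g_1\cdots\vi_{n'}g_{n'}$ with $n'\le n$ has coefficient $\prod_ih_i(\vi_i)$, where $h_i=g_1\cdots g_{i-1}$. The polar divisor of this coefficient is at most
\begin{equation}\label{eq-poles}
m\sum_{i=1}^{n'}\ \sum_{\chi\in\Phi}\ \sum_{|j|\le m}\Theta_{h_i(\chi,j)} .
\end{equation}
There is a constant $m'$ such that every label occurring here has second coordinate at most $m'n$ in absolute value. So all the coefficients lie in $H^0(X,mn\Theta[m'n])$, which has dimension $O(n^{2r})$. By Lemma~\ref{lem-group} there are $O(n^d)$ possible degrees. This proves (1).

For (2), replace $W$ by $a_H^{\,i}W$ with $i$ large. We may then assume that $\chi(\pi(g))>0$ for all $\chi\in\Phi$ and $g\in A$. By \eqref{eq-labels}, each $g\in A$ strictly increases the second coordinate of every label. So for a fixed label $y$, the second coordinate of $h_i^{-1}y$ strictly decreases with $i$. Hence $y$ occurs at most $2m+1$ times in \eqref{eq-poles}. The coefficients now lie in $H^0(X,m(2m+1)\Theta[m'n])$, which has dimension $O(n^r)$.

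Over $Z$ the degrees need only be counted modulo $\La$.
\end{proof}

\subsection{Return times}
In the rest of this section we work over the algebraic closure of $\k$. This does not affect linear independence of elements of $K$. Identify $X$ with $E^r$ by means of a basis of $L$.

\begin{lemma}\label{lem-return}
Let $\Sigma\subset X$ be a proper closed subset. There exist $a\in L$ and $\mu\ge1$ such that every point of $X$ lies in $\Sigma+iP\otimes a$ for at most $\mu$ integers $i$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is a nonzero reduced divisor. First, there is an integer $m$ such that $\Sigma$ contains no product $I_1\times\dots\times I_r$ with all $|I_e|>m$. This is clear for $r=1$. For $r>1$, the degree of $\mathcal O(\Sigma)$ on a curve $\{x'\}\times E$ does not depend on $x'$. If $|I_r|$ exceeds this degree, then $I_1\times\dots\times I_{r-1}$ lies in the proper closed subset $\{x':\{x'\}\times E\subset\Sigma\}$ of $E^{r-1}$. We conclude by induction.

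Choose distinct primes $p_1,\dots,p_r>m$ different from the characteristic. Put $p=p_1\cdots p_r$ and $a=(p/p_1,\dots,p/p_r)$. The homomorphism $E\to X$, $x\mapsto x\otimes a$, maps $E[p]$ onto $E[p_1]\times\dots\times E[p_r]$. Hence no translate of its image lies in $\Sigma$. So for every $z\in X$ the pull-back of $\Sigma$ under $x\mapsto z-x\otimes a$ is an effective divisor on $E$, and its degree does not depend on $z$. If $z\in\Sigma+iP\otimes a$, then $iP$ lies on this divisor. The points $iP$ are distinct, and the lemma follows.
\end{proof}

\subsection{Products of translates}
Fix a nonconstant function in $\k(E)$. Let $\wp_1,\dots,\wp_r\in K$ be its pull-backs under the $r$ projections $X\to E$.

\begin{proposition}\label{prop-poles}
Let $0\ne\vi_0\in K$ and put $\vi_e=\vi_0\wp_e$ for $1\le e\le r$. There is $a\in L$, acting on $K$ by an automorphism $\sigma$, such that for all large $n$ the products
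\begin{equation}\label{eq-products}
\prod_{\nu=1}^{3rn}\sigma^{i_\nu}(\vi_{e_\nu}),\qquad 0\le e_\nu\le r,\quad|i_\nu|\le2n,\quad\sum_\nu i_\nu=0,
\end{equation}
span a space of dimension at least $\varepsilon n^{2r}$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the union of the zeros and poles of $\vi_0,\dots,\vi_r$. Take $a$ and $\mu$ from Lemma~\ref{lem-return}, and put $\Sigma_i=\Sigma+iP\otimes a$. For an irreducible closed subset $Y\subset X$ let
\[
J(Y)=\{i\in\bZ:Y\subset\Sigma_i\}.
\]
Then $|J(Y)|\le\mu$. If $i\notin J(Y)$, all the functions $\sigma^i(\vi_e)$ are units at the generic point of $Y$.

A \emph{triple} is a product $\sigma^i(\vi_e)\sigma^{i'}(\vi_0)\sigma^{i''}(\vi_0)$ whose \emph{positions} $i,i',i''$ lie in $[-2n,2n]$ and have sum $0$. We note that
\begin{equation}\label{eq-complete}
\begin{gathered}
\text{if $|i|\le n$ and $|J|\le n$, then $i$ can be completed to the}\\
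\text{positions of a triple with $i',i''\notin J$.}
\end{gathered}
\end{equation}
Indeed, at most $2n$ of the $2n+1$ values $i'\in[-n,n]$ are excluded.

Put $q=\lfloor n/(r\mu)\rfloor$. We prove the following claim by induction on $k$.

\smallskip
\emph{Let $Y\subset X$ be irreducible and closed of dimension $k$. Let $J\supset J(Y)$ be a set of integers with $|J|+k\mu q\le n$. Then there are $(qn)^k$ products of $kn$ triples, with all positions outside $J$, whose restrictions to $Y$ are linearly independent.}
\smallskip

The case $Y=X$, $J=\varnothing$ is the proposition. For $k=0$ take the empty product.

Let $k>0$ and put $J_0=J$. For $\nu=1,\dots,q$ we construct a subvariety $Y_\nu\subset Y$, a valuation $v_\nu$, a set $J_\nu$ and a triple $\psi_\nu$. Choose $i\in[-n,n]\setminus J_{\nu-1}$. The ratios $\sigma^i(\vi_e)/\sigma^i(\vi_0)$ define a map $X\setminus\Sigma_i\to\mathbb A^r$ with finite fibers. So some $\sigma^i(\vi_e)$ is nonconstant on $Y$. It therefore has a pole along a prime divisor of the normalization of $Y$. Let $v_\nu$ be the valuation of this divisor, and let $Y_\nu$ be its image in $Y$, which has dimension $k-1$. Put $J_\nu=J_{\nu-1}\cup J(Y_\nu)$, so that $|J_\nu|\le|J|+\nu\mu\le n$. By \eqref{eq-complete} we can complete $\sigma^i(\vi_e)$ to a triple $\psi_\nu$ whose other two positions lie outside $J_\nu$. Then
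\[
v_\nu(\psi_\nu)<0,\qquad v_{\nu'}(\psi_\nu)=0\quad\text{for }\nu'<\nu .
\]

Now choose a triple $\rho$ with all positions outside $J_q$. For each $\nu$ apply the inductive hypothesis to $Y_\nu$ and $J_q$. We obtain $(qn)^{k-1}$ products $\omega_{\nu,\alpha}$ whose restrictions to $Y_\nu$ are independent. The functions $\rho$ and $\omega_{\nu,\alpha}$ are units at the generic points of all of $Y_1,\dots,Y_q$. Consider the $(qn)^k$ functions
\[
\rho^{\,n-j}\psi_\nu^{\,j}\,\omega_{\nu,\alpha},\qquad1\le\nu\le q,\quad1\le j\le n .
\]
Suppose that their restrictions to $Y$ satisfy a nontrivial linear relation. Take the least $\nu$ occurring in it, and the greatest $j$ occurring with this $\nu$. A nontrivial combination of the $\omega_{\nu,\alpha}$ has nonzero restriction to $Y_\nu$. So the terms with these $\nu$ and $j$ add up to a function of $v_\nu$-value $jv_\nu(\psi_\nu)$. Every other term has a larger $v_\nu$-value. This contradiction proves the claim.
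\end{proof}

\section{Growth of the algebras $A_H(\beta,S)$}\label{sec-growth}

\subsection{Leading terms in $Q$}
Let $Q_0$ be the quotient ring of $K*M$. Then $Q$ is the quotient ring of $Q_0*T$. Fix a total order on $T$. By Subsection~\ref{sub-lt}, every nonzero $x\in Q$ has a leading term $\gamma\,\tau(x)$, with $\gamma\in Q_0$ and $\tau(x)\in T$. The map $\tau$ is a homomorphism. Since $F$ fixes $T$, the leading term of $f(x)$ is $f(\gamma)\tau(x)$.

Fix a lexicographic order on $M=L\oplus\La$ in which the coordinates of $L$ come first. It is preserved by $T$. A form $\omega\in\Hom(M,\bZ)$ defines another order on $M$: compare the values of $\omega$, and break ties lexicographically. Let $\lt^\omega(\gamma)$ be the leading term of $\gamma$ for this order, and put
\[
\lt^\omega(x)=\lt^\omega(\gamma)\,\tau(x).
\]
This is a monomial of $K*N$, and $\lt^\omega(x)=x$ if $x$ is a monomial. Applying Subsection~\ref{sub-lt} twice, we see that elements with linearly independent $\lt^\omega$ are linearly independent.

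For $t\in T$ we have $\lt^\omega(t\gamma t^{-1})=t\lt^{\omega\circ t}(\gamma)t^{-1}$. Consequently
\begin{equation}\label{eq-cocycle}
\lt^\omega(xy)=\lt^\omega(x)\,\lt^{\omega\circ\tau(x)}(y).
\end{equation}
In particular $\lt^\omega(xs)=\lt^\omega(x)s$ for every monomial $s$, and $\lt^0$ is multiplicative.

Let $S_0$ be a finite generating set of $N$ which is closed under inverses and contains $1$, a basis of $L$ and a basis of $T$. From now on
\[
S=S_0\cup\{\wp_1,\dots,\wp_r\}.
\]

We shall count as follows. Suppose that we have products of $O(n)$ generators of an algebra $A\subset Q$, indexed by pairs $(i,j)$, whose leading terms have the form
\begin{equation}\label{eq-count}
(\psi_i\,g)\,m_j .
\end{equation}
Here $\psi_i\in K$ are $\varepsilon n^\delta$ linearly independent functions, $g\in N$ does not depend on $i$ or $j$, and the $m_j$ are $\varepsilon n^d$ monomials of distinct degrees. The monomials \eqref{eq-count} are linearly independent, so $\GKdim A\ge d+\delta$. If $\varepsilon n^{d_0}$ of the $m_j$ have distinct degrees modulo $\La$, then the corresponding products are independent over $\k[\La]$, since $\lt^\omega(\lambda x)=\lambda\lt^\omega(x)$ for $\lambda\in\La$. In that case $\GKdim_ZZA\ge d_0+\delta$.

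\subsection{The general lower bound}

\begin{proposition}\label{prop-easy}
For every nonzero $\beta\in Q$ we have $\GKdim\k[\beta S]\ge d+r$ and $\GKdim_ZZ[\beta S]\ge d_0+r$.
\end{proposition}

\begin{proof}
Let $\beta_0=\lt^0(\beta)$ have degree $g_0$. Consider the products $(\beta y_1)\cdots(\beta y_{rn})$, where $y_i\in\{1,\wp_e\}$ for $(e-1)n<i\le en$. Their leading terms all have degree $g_0^{rn}$. Up to a common factor, the coefficients span $W_1\cdots W_r$, where
\[
W_e=\prod_{(e-1)n<i\le en}\big(\k+\k\,g_0^i(\wp_e)\big).
\]
Multiplication by a nonconstant function preserves no nonzero finite dimensional subspace of $K$. Hence $\dim W_e>n$. The space $W_e$ consists of functions of the $e$-th coordinate of $E^r$, so $\dim W_1\cdots W_r>n^r$.

Now multiply on the right by products of at most $n$ elements of $\beta S_0$. The set $g_0S_0$ generates $N$, so Lemma~\ref{lem-group} applies to the degrees of their leading terms. We conclude by \eqref{eq-count}.
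\end{proof}

\subsection{Cancellation of the drift}

\begin{proposition}\label{prop-main}
Suppose that $L^H=0$. For every nonzero $\beta\in Q$ the algebra $A=A_H(\beta,S)$ satisfies $\GKdim A\ge d+2r$ and $\GKdim_ZZA\ge d_0+2r$.
\end{proposition}

\begin{proof}
We call the generators $f(\beta)s$ of $A$ \emph{letters}, and their products \emph{words}.

\smallskip
\emph{Step 1: choice of the order.}
Write the leading term of $\beta$ with respect to $T$ as $\alpha_1\alpha_2^{-1}t_0$, where $\alpha_1,\alpha_2\in K*M$ and $t_0\in T$. Choose $\xi\in L^*$ that is injective on each of the finite sets $\pi(\supp\alpha_i)$. Let $v_i\in\pi(\supp\alpha_i)$ be the element where $\xi$ is largest, and put $v=v_1-v_2$. Since $L^H=0$,
\begin{equation}\label{eq-sumzero}
\sum_{f\in H}f(v)=0,\qquad\sum_{f\in H}\xi f^{-1}=0 .
\end{equation}

The group $T$ has a free quotient of rank $\ell-1\ge|H|-1$ in which $t_0$ vanishes. So there is a homomorphism $\eta:T\to L^*$ such that
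\[
\eta(t_0)=0,\qquad\xi f^{-1}-\xi\in\eta(T)\quad\text{for all }f\in H .
\]
By \eqref{eq-sumzero} we also have $|H|\xi\in\eta(T)$.

For $\zeta\in L^*$ let $\omega_\zeta$ be the form on $M$ that equals $\zeta$ on $L$, vanishes on $C$, and sends $a\otimes t$ to $\eta(t)(a)$. Then $\omega_\zeta\circ t=\omega_{\zeta+\eta(t)}$. Write $\lt_\zeta$ for $\lt^{\omega_\zeta}$, and fix a norm on $L^*$. For a large enough integer $\kappa$ the following statements hold.
\begin{enumerate}
\item[(a)] For each $f\in H$, the degree of $\lt_{\kappa\xi f^{-1}}(f(\beta))$ is mapped by $\pi$ to $f(v)$.
\item[(b)] There is a monomial $\beta_0$ such that $\lt_{j\xi+\zeta}(\beta)=\beta_0$ whenever $j\ge\kappa(1+\|\zeta\|)$.
\end{enumerate}
Indeed, let $m,m'\in\supp\alpha_i$ with $\pi(m)=v_i\ne\pi(m')$. Then
\[
\omega_{\kappa\xi f^{-1}}\big(f(m)-f(m')\big)\ge\kappa-O(1),\qquad
\omega_{j\xi+\zeta}(m-m')\ge j-O(1+\|\zeta\|),
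\]
with constants independent of $\kappa$, $j$ and $\zeta$. So the leading monomials in question lie over $f(v_i)$ and $v_i$ respectively. Two elements of $M$ lying over $v_i$ differ by an element of $\La$, so their order does not depend on $j$ or $\zeta$. This gives (a) and (b).

Put $\lt=\lt_{\kappa\xi}$, and write $\deg w$ for the degree of $\lt(w)$. The \emph{state} of a word $w$ is $\kappa\xi+\eta(\tau(w))\in L^*$. By \eqref{eq-cocycle},
\begin{equation}\label{eq-state}
\lt(ww')=\lt(w)\lt_\zeta(w'),\qquad\text{where $\zeta$ is the state of $w$.}
\end{equation}
Since $\eta(t_0)=0$, the letter $f(\beta)s$ changes the state by $\eta(\tau(s))$. Hence from any state we can reach any element of $\kappa\xi+\eta(T)$. A word is \emph{closed} if its state is $\kappa\xi$. For closed $w$ we have $\lt(ww')=\lt(w)\lt(w')$.

\smallskip
\emph{Step 2: for every $a\in L$ there is a closed word $y$, with last letter $\beta$, such that $\pi(\deg y)=a$.}
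Take a closed word $w$ which has, for each $f\in H$, an initial segment with state $\kappa\xi f^{-1}$. For $f=1$ we use $w$ itself. After the segment belonging to $f$ insert $j$ letters of the form $f(\beta)s$ with $s\in S_0\cap L$. These insertions do not change the states at which the letters of $w$ are read. By \eqref{eq-state}, (a) and \eqref{eq-sumzero}, they change $\pi(\deg w)$ by
\[
j\sum_{f\in H}f(v)+\sum s=\sum s,
\]
where $\sum s\in L$ is the sum over all inserted letters. If $j$ is large, we can give this sum any prescribed value while keeping $s=1$ in the last letter.

\smallskip
\emph{Step 3: many closed words of the same degree.}
By Step 2 there is a closed word $z_0$, with last letter $\beta$, such that $\lt(z_0)=\vi_0h$ and $\pi(h)=0$. Thus $h$ acts trivially on $K$. For $1\le e\le r$ the element $z_e=z_0\wp_e$ is also a closed word, and $\lt(z_e)=\vi_eh$ with $\vi_e=\vi_0\wp_e$.

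Let $a$ and $\sigma$ be given by Proposition~\ref{prop-poles} for $\vi_0$. By Step 2 there is a closed word $y$ with $\lt(y)=\psi g$ and $\pi(g)=a$. So $g$ acts on $K$ as $\sigma$. Write $ghg^{-1}=h\lambda$ with $\lambda\in\La$.

To a product $\Pi$ of the form \eqref{eq-products} we attach the closed word
\[
w_\Pi=w_{-2n}\,y\,w_{-2n+1}\,y\cdots y\,w_{2n},\qquad\text{where }w_i=\prod_{\nu:\ i_\nu=i}z_{e_\nu}.
\]
It has length $O(n)$. The factor $z_{e_\nu}$ is preceded by $i_\nu+2n$ copies of $y$, and $\sum_\nu(i_\nu+2n)=6rn^2$. Therefore
\[
\lt(w_\Pi)=\sigma^{2n}(\Pi)\ \prod_{i=0}^{4n-1}\sigma^i(\psi)\ \cdot\ h^{3rn}\lambda^{6rn^2}g^{4n}.
\]
The degree does not depend on $\Pi$. By Proposition~\ref{prop-poles}, we can choose $\varepsilon n^{2r}$ of the words $w_\Pi$ so that these coefficients are linearly independent.

\smallskip
\emph{Step 4: many degrees.}
Consider the words $w'=(\beta s_1)\cdots(\beta s_{n'})$ with $n'\le n$ and $s_i\in S_0$. Every initial segment of $w'$ changes the state by an element of norm $O(n)$. Since $|H|\xi\in\eta(T)$, there is a word $u$ of length $O(n)$ with state $j\xi$, where $j$ is so large that (b) applies at every letter of $w'$ in the word $uw'$. By \eqref{eq-state},
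\[
\lt(w_\Pi\,u\,w')=\lt(w_\Pi)\,\lt(u)\,(\beta_0s_1)\cdots(\beta_0s_{n'}).
\]
The degrees of the monomials $\beta_0s$, $s\in S_0$, generate $N$. By Lemma~\ref{lem-group}, the monomials $\lt(u)(\beta_0s_1)\cdots(\beta_0s_{n'})$ have at least $\varepsilon n^d$ distinct degrees, and at least $\varepsilon n^{d_0}$ modulo $\La$. The proposition now follows from \eqref{eq-count} with $\delta=2r$.
\end{proof}

\section{Transcendence degrees}\label{sec-proofs}

\subsection{Proof of Theorem B}
We use the algebras and the integer $d$ of Subsection~\ref{sub-constr}. They satisfy statement (1) of Theorem A by Lemma~\ref{lem-descent}(1). The lower bounds follow from Lemma~\ref{lem-transfer} and Propositions~\ref{prop-easy} and~\ref{prop-main}.

Let $D$ be $Q^H$ or $Q*H$, and let $V\subset D$ be finite dimensional. By Proposition~\ref{prop-upper}(1), the domains $\Ga*G_H$ and $\Ga*N$ have finite Gelfand-Kirillov dimension, so they are Ore domains. By Lemma~\ref{lem-descent}(2) there is a nonzero $b\in D$ with $bV\subset\Ga*G_H$. Then $\GKdim\k[bV]\le d+2r$. If $L^H\ne0$, then $a_H\in D$, and $\GKdim\k[a_H^{\,i}bV]\le d+r$ for large $i$ by Proposition~\ref{prop-upper}(2). This completes the proof.

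\subsection{Proof of Theorem C}
The isomorphism $Q\simeq Q^F\otimes_{Z^F}Z$ is in Lemma~\ref{lem-descent}. It shows that the dimension of a $Z^F$-subspace of $Q^F$ equals the $Z$-dimension of its $Z$-span. Apply the preceding upper bound argument to a finite spanning set of $V$, using the last statement of Proposition~\ref{prop-upper}. We get
\[
\Tdeg_ZQ\le d_0+r,\qquad\Tdeg_{Z^F}Q^F\le d_0+2r .
\]
The first inequality is an equality by Proposition~\ref{prop-easy}. For the second, choose a finite set $V\subset Q^F$ with $S\subset ZV$. For every nonzero $b\in Q^F$ we have $A_F(b,S)\subset Z[bV]$. So $\GKdim_{Z^F}Z^F[bV]\ge d_0+2r$ by Proposition~\ref{prop-main}. Since $d_0=|F|+r$, the theorem follows.

\subsection{Proof of Theorem A}\label{sub-A}
Let $L$ be a direct sum of copies of the augmentation ideal of $\bZ F$. It is faithful, $L^F=0$, and we may take $r\ge m+3$. If $\k$ is not algebraic over a finite field, Theorem B applies directly. The following argument covers every field.

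Let $E_0$ be an elliptic curve over $\k$ and put $\k'=\k(E_0)$. Carry out the construction over $\k'$, with $E=E_0\times_\k\k'$ and with $P$ the generic point of $E_0$. The resulting division algebras are finitely generated over $\k$. Linear independence over $\k'$ implies linear independence over $\k$, so $\Tdeg_\k\ge\Tdeg_{\k'}$. By Theorem B,
\[
\Tdeg_\k Q^F\ge d+2r,\qquad\Tdeg_\k(Q*F)\ge d+2r .
\]
It remains to prove that these two numbers are finite and that $\Tdeg_\k Q\le d+r+3$.

The field $K$ is the function field over $\k$ of the abelian variety $X'=E_0\times(E_0\otimes L)$. The group $G$ acts on $X'$ by
\[
g(x_0,x)=\big(x_0,\ f_g(x)+x_0\otimes\pi(g)\big).
\]
We repeat Subsection~\ref{sub-upper} on $X'$, for $H=1$ and for $H=F$. Let $\Theta_{\chi,j}$ be the pull-back of the origin under $(x_0,x)\mapsto\chi(x)-jx_0$. Let $\Theta_\infty$ be the pull-back of the origin under $(x_0,x)\mapsto x_0$. The divisor $\Theta_\infty$ is $G$-stable, and \eqref{eq-labels} still holds. Define $\Theta[i]$ as before. The divisor $\Theta_\infty+\Theta[0]$ is ample, so
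\[
\Ga=\bigcup_{i\ge1}H^0\big(X',\,i\Theta_\infty+i\Theta[i]\big)
\]
is a $G_H$-stable $\k$-algebra with field of fractions $K$.

By the proof of Proposition~\ref{prop-upper}, the coefficients of products of length at most $n$ lie in
\[
H^0\big(X',\,O(n)\Theta_\infty+\delta_n\Theta[O(n)]\big).
\]
Here $\delta_n=O(n)$ in case (1) of that proposition, and $\delta_n=O(1)$ in case (2). By the theorem of the cube \cite[Section 6]{Mu},
\[
\Theta_{\chi,j}+\Theta_{\chi,-j}\sim2\Theta_{\chi,0}+2j^2\Theta_\infty .
\]
So the divisor above is linearly equivalent to $\alpha\Theta[0]+\alpha'\Theta_\infty$, with positive integers $\alpha=O(n\delta_n)$ and $\alpha'=O(n^3\delta_n)$. This divisor is ample. Since $\Theta_\infty^2$ and $\Theta[0]^{r+1}$ are numerically zero, its space of sections has dimension $O(\alpha^r\alpha')$. This is $O(n^{2r+4})$ in case (1) and $O(n^{r+3})$ in case (2).

Arguing as in the proof of Theorem B, we obtain $\Tdeg_\k Q\le d+r+3$, while $Q^F$ and $Q*F$ have degree at most $d+2r+4$. This completes the proof of Theorem A.

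\subsection{Invariant orders}
A finite group of automorphisms of a finitely generated field always preserves a finitely generated subalgebra with that field of fractions, and the dimension of such a subalgebra is the transcendence degree. For division algebras, invariance can force a larger dimension.

\begin{corollary}
In Theorem B assume that $L^F=0$. Then $Q$ is the quotient ring of a finitely generated algebra of Gelfand-Kirillov dimension $d+r$. But every $F$-stable Ore subalgebra $A$ with quotient ring $Q$ has $\GKdim A\ge d+2r$.
\end{corollary}

\begin{proof}
Let $V$ be a finite dimensional subspace containing $S$ and generators of $Q$. The proof of Theorem B gives $b$ with $\GKdim\k[bV]\le d+r$, and equality holds by Proposition~\ref{prop-easy}. This algebra is an Ore domain with quotient ring $Q$, since $1\in V$. Given $A$, choose a nonzero $\beta$ with $\beta f^{-1}(S)\subset A$ for all $f\in F$. Then $A_F(\beta,S)\subset A$, and Proposition~\ref{prop-main} applies.
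\end{proof}

\section{Quadratic extensions}\label{sec-example}

Let $\k=\mathbb C$, let $F$ have order two, and let $L=\bZ$ be the sign representation. We take $B=\bZ$ and $C=2\bZ$. Then $r=c=1$, $\ell=2$ and $d=8$.

The division algebra $D'=Q*F$ is generated by the field $\mathbb C(E)$ and invertible elements $a,t_1,t_2,\lambda_1,\lambda_2,u$. For $\vi\in\mathbb C(E)$ and $i=1,2$ we have
\begin{gather*}
a\,\vi(x)\,a^{-1}=\vi(x-P),\qquad t_i\,a\,t_i^{-1}=\lambda_i\,a,\\
u\,\vi(x)\,u^{-1}=\vi(-x),\qquad u\,a\,u^{-1}=a^{-1},\qquad u\,\lambda_i\,u^{-1}=\lambda_i^{-1},
\end{gather*}
and all other pairs of generators commute. The subalgebra $Q$ is obtained by replacing the generator $u$ by $u^2$, and $D=Q^F$ is the centralizer of $u$ in $Q$. Both extensions in $D\subset Q\subset D'$ are quadratic. By Theorem B,
\[
\Tdeg D=10,\qquad\Tdeg Q=9,\qquad\Tdeg D'=10 .
\]
Here $Z=\mathbb C(\lambda_1,\lambda_2,u^2)$ is a quadratic extension of $Z^F$. By Theorem C,
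\[
\Tdeg_{Z^F}D=5,\qquad\Tdeg_Z\big(D\otimes_{Z^F}Z\big)=4 .
\]

\begin{thebibliography}{KLM}

\bibitem[AK]{AK} L. Auslander, M. Kuranishi, \emph{On the holonomy group of locally Euclidean spaces}, Ann. of Math. (2) \textbf{65} (1957), 411--415.

\bibitem[AS]{AS} M. Artin, J. T. Stafford, \emph{Noncommutative graded domains with quadratic growth}, Invent. Math. \textbf{122} (1995), 231--276.

\bibitem[AV]{AV} M. Artin, M. Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra \textbf{133} (1990), 249--271.

\bibitem[Be]{Be} J. P. Bell, \emph{Transcendence degree of division algebras}, Israel J. Math. \textbf{190} (2012), 195--211; arXiv:1002.4915.

\bibitem[BK]{BK} W. Borho, H. Kraft, \emph{\"Uber die Gelfand-Kirillov-Dimension}, Math. Ann. \textbf{220} (1976), 1--24.

\bibitem[BR]{BR} J. Bell, D. Rogalski, \emph{$\bZ$-graded simple rings}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4461--4496; arXiv:1310.5406.

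\bibitem[FO]{FO} V. Futorny, S. Ovsienko, \emph{Fibers of characters in Gelfand-Tsetlin categories}, Trans. Amer. Math. Soc. \textbf{366} (2014), 4173--4208.

\bibitem[FSS]{FSS} V. Futorny, J. Schwarz, I. Shestakov, \emph{LD-stability for Goldie rings}, arXiv:2004.06197.

\bibitem[GK]{GK} I. M. Gelfand, A. A. Kirillov, \emph{Sur les corps li\'es aux alg\`ebres enveloppantes des alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{31} (1966), 5--19.

\bibitem[KL]{KL} G. R. Krause, T. H. Lenagan, \emph{Growth of algebras and Gelfand-Kirillov dimension}, revised edition, Grad. Stud. Math. 22, Amer. Math. Soc., 2000.

\bibitem[KLM]{KLM} P. H. Kropholler, P. A. Linnell, J. A. Moody, \emph{Applications of a new $K$-theoretic theorem to soluble group rings}, Proc. Amer. Math. Soc. \textbf{104} (1988), 675--684.

\bibitem[Lo]{Lo} M. Lorenz, \emph{On the transcendence degree of group algebras of nilpotent groups}, Glasgow Math. J. \textbf{25} (1984), 167--174.

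\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Pa]{Pa} D. S. Passman, \emph{Infinite crossed products}, Academic Press, 1989.

\bibitem[Sc]{Sc} A. H. Schofield, \emph{Stratiform simple artinian rings}, Proc. London Math. Soc. (3) \textbf{53} (1986), 267--287.

\bibitem[YZ]{YZ} A. Yekutieli, J. J. Zhang, \emph{Homological transcendence degree}, Proc. London Math. Soc. (3) \textbf{93} (2006), 105--137.

\bibitem[Z1]{Z1} J. J. Zhang, \emph{On Gelfand-Kirillov transcendence degree}, Trans. Amer. Math. Soc. \textbf{348} (1996), 2867--2899.

\bibitem[Z2]{Z2} J. J. Zhang, \emph{On lower transcendence degree}, Adv. Math. \textbf{139} (1998), 157--193.

\end{thebibliography}

\end{document}
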